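\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}

\newtheorem*{mtheorem1}{Main Theorem 1}
\newtheorem*{mtheorem2}{Main Theorem 2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

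\begin{document}

\title[Burniat type surfaces and their fundamental groups]{Generalized Burniat type surfaces are determined by their fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal surface with $\chi=1$ which has the algebraic fundamental group of a generalized Burniat type surface is deformation equivalent to that surface. No assumption is made on $K^2$ or on the homotopy type. In particular, primary Burniat surfaces are the only minimal surfaces with $p_g=0$ having their fundamental group, and the same holds for Sicilian surfaces among those with $p_g=q=1$.

The proof has two main steps. First, Hopf's theorem, applied with twisted coefficients, bounds the degrees of the Albanese image of an \'etale cover. Second, the remaining cases are double covers of Abelian surfaces, and we show that these have too many \'etale coverings.
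\end{abstract}

\maketitle

\section*{Introduction}

This article is concerned with complex surfaces of general type with $\chi=1$, i.e., with $p_g=q$, and with the question of how much topology is needed to single out a connected component of their moduli space (see \cite{BCP} for a survey of the case $p_g=0$).

The model result is due to Catanese \cite{Cat00}: surfaces isogenous to a product are recognized by their fundamental group and Euler number. These surfaces are aspherical. For surfaces which are, up to an \'etale cover, only ample divisors in an aspherical variety, the known characterizations use the whole homotopy type. Bauer and Catanese proved that a surface homotopically equivalent to a primary Burniat surface is a primary Burniat surface \cite{BC11}, and developed the method into the theory of Inoue type varieties \cite{BC12}.

Bauer, Catanese and Frapporti \cite{BCF} applied this theory to \emph{generalized Burniat type surfaces} (GBT surfaces for short). These are minimal resolutions of certain free quotients, by $(\ZZ/2)^3$, of divisors of multidegree $(2,2,2)$ in a product of three elliptic curves. They have $K^2=6$ and $\chi=1$, and form $16$ families $\sS_1,\dots,\sS_{16}$. We write $\Ga_j$ for the fundamental group of the surfaces in $\sS_j$, $\widehat\Ga_j$ for its profinite completion, and $\mathfrak N_j$ for the connected component of the Gieseker moduli space containing $\sS_j$. By \cite{BCF} one obtains $14$ pairwise non isomorphic groups and $14$ components:
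\begin{itemize}
\item for $j\le 10$, $\mathfrak N_j$ consists of the surfaces in $\sS_j$, and $\sS_2$ is the family of primary Burniat surfaces;
\item $\mathfrak N_{11}=\mathfrak N_{12}$ consists of the \emph{Sicilian surfaces}: minimal surfaces with $p_g=q=1$, $K^2=6$, having an \'etale double cover of irregularity $3$ whose Albanese map is birational onto a divisor $Z$ with $Z^3=12$;
\item $\mathfrak N_{13}$ and $\mathfrak N_{14}=\mathfrak N_{15}$ are the components $\mathcal M_{Ia}$ and $\mathcal M_{Ib}$ of Penegini and Polizzi \cite{PePo};
\item $\mathfrak N_{16}$ consists of all minimal surfaces with $p_g=q=3$, $K^2=6$.
\end{itemize}
In \cite{BCF} the components with $j\le12$ are characterized by the homotopy type. That hypothesis supplies two data besides the group: the value of $K^2$, and the homology class of the Albanese image of an \'etale cover. We show that both are forced by the group.

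\begin{mtheorem1}
Let $S$ be a minimal smooth projective surface with $\chi(\sO_S)=1$ and $\pi_1^{\rm alg}(S)\cong\widehat\Ga_j$, where $1\le j\le16$. Then:
\begin{enumerate}
\item $S$ is of general type, $K_S^2=6$ and $\pi_1(S)\cong\Ga_j$. The canonical model of $S$ is a free quotient, by $(\ZZ/2)^3$, of an ample divisor in an Abelian threefold.
\item $S$ belongs to $\mathfrak N_j$.
\end{enumerate}
In particular, a minimal surface with $p_g=0$ and the fundamental group of a primary Burniat surface is a primary Burniat surface, and a minimal surface with $p_g=1$ and the fundamental group of a Sicilian surface is a Sicilian surface.
\end{mtheorem1}

For $\Ga_{16}=\ZZ^6$ the statement follows from the classification of surfaces with $p_g=q=3$ \cite{CCML,HP,Pir}. No such classification is available for $q\le2$. Even for $p_g=q=2$, the classification of Du, Jiang and Zhang \cite{DJZ} stops at $K^2=6$, while most of our work concerns the range $K^2\ge7$.

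One consequence is an analogue of Catanese's theorem, in which no holomorphic invariant appears.

\begin{mtheorem2}\
\begin{enumerate}
\item Every smooth projective surface $S$ with $\pi_1^{\rm alg}(S)\cong\widehat\Ga_j$ has Euler number $c_2(S)\ge6$. Equality holds if and only if $S$ is minimal and belongs to $\mathfrak N_j$.
\item Each of the $14$ components $\mathfrak N_j$ is stable under the action of $\Aut(\CC)$.
\end{enumerate}
\end{mtheorem2}

For Sicilian surfaces, statement (2) is contained in \cite[Corollary 6.5]{BCF}.

Let us explain the method. As in \cite{BC11,BC12,BCF}, we study the Albanese map of the $(\ZZ/2)^3$-cover of $S$. By Hopf's theorem, the second cohomology of $\Ga_j$ is a primitive sublattice of the second cohomology of $S$, and this remains true with coefficients twisted by a character. The latter lattice is unimodular, and has small rank because $\chi=1$. Hence the intersection form cannot be divisible on a large piece of the former. This is related to the way the Euler number of a $4$-manifold is bounded in terms of its fundamental group in \cite{HW,KL}; here we use it to bound degrees. We never compute the cohomology of $\Ga_j$: it is enough to compare $S$ with a GBT surface.

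Sections 1 and 2 set up these tools. In Section 3 we prove that the Albanese map of the cover is birational onto its image. For $K_S^2\le6$ we can then conclude by the recent Severi type inequality of Du and Ling \cite{DL}. (For primary Burniat surfaces this inequality is not needed, see Remark \ref{burniat}.) In Sections 4 and 5 we exclude $K_S^2\ge7$.

Our results concern only the groups $\Ga_j$. We do not classify all surfaces with $\chi=1$ and virtually Abelian fundamental group.

\section{The fundamental groups of generalized Burniat type surfaces}

We recall the facts we need from \cite[Sections 2--4]{BCF}. Fix a surface $S^0$ in $\sS_j$ and set $\Ga:=\Ga_j$. Then $S^0$ is the minimal resolution of $Z^0/G$, where
\begin{itemize}
\item $Z^0\subset A^0=E^0_1\times E^0_2\times E^0_3$ is an irreducible divisor of multidegree $(2,2,2)$, with at most nodes;
\item $G\cong(\ZZ/2)^3$ acts on $E_i^0$ by $z\mapsto\epsilon_i(g)z+t_i(g)$, where $\epsilon_i\colon G\to\{\pm1\}$ is a character and $t_i(g)\in E_i^0[2]$;
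\item $G$ acts freely on $Z^0$.
\end{itemize}
The group $\Ga$ consists of the lifts to $\CC^3$ of the elements of $G$, so there is an exact sequence
\begin{equation}\label{ext}
1\longrightarrow\La\longrightarrow\Ga\longrightarrow G\longrightarrow1,\qquad \La:=H_1(A^0,\ZZ).
\end{equation}
The irregularity of $S^0$ is the number of trivial characters among the $\epsilon_i$, and the $\epsilon_i$ are pairwise distinct exactly when $j\le10$ \cite[Lemma 4.4]{BCF}. After renumbering the factors we are in one of the five cases (a)--(e) of Table \ref{cases}.

\begin{lemma}\label{action}\
\begin{enumerate}
\item For each $i$, some element of $G$ acts on $E^0_i$ as a translation of order two.
\item In cases (b)--(e), $G$ acts freely on $A^0$.
\item $G$ acts faithfully on $E_2^0\times E_3^0$.
\item In case (b), $G$ acts on $E_1^0$ through the whole group $E_1^0[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
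1) Otherwise $G$ acts on $E_i^0$ through a group of order at most two which has a fixed point. The fibre of $Z^0$ over this point is a curve of bidegree $(2,2)$, with $\chi(\sO)=-4$. A group of order $8$ cannot act freely on it.

2) Some $\epsilon_i$ is trivial. So a non empty fixed locus has positive dimension, and meets the ample divisor $Z^0$.

3) An element $g\ne1$ acting trivially would be the covering involution of $Z^0\to E_2^0\times E_3^0$. Then the free quotient $Z^0/\langle g\rangle$ would not be of general type.

4) In \cite[Table 4]{BCF}, for each of $\sS_5,\dots,\sS_{10}$, the factor with trivial character is the third one. Its block contains the rows $(1,0,1)$ and $(1,1,0)$, which are the translations by $\frac12$ and $\frac\tau2$.
\end{proof}

The next lemma allows us to pass from the algebraic to the topological fundamental group.

\begin{lemma}\label{profinite}
Let $\Pi$ be a finitely generated group with $\widehat\Pi\cong\widehat\Ga$. Then there is a surjection $\Pi\to\Ga$ inducing an isomorphism of profinite completions. Its kernel is the commutator subgroup of the inverse image of $\La$.
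\end{lemma}

\begin{proof}
Let $\Pi'$ be the kernel of $\Pi\to\widehat\Ga\to G$. Then $\widehat{\Pi'}\cong\widehat\La$ is Abelian. Hence $\Ga':=\Pi/[\Pi',\Pi']$ has the same completion as $\Pi$, and it is an extension of $G$ by a lattice $\La'$ with $\widehat{\La'}\cong\widehat\La$ as $G$-modules. It suffices to show that this extension is isomorphic to (\ref{ext}).

The lattice $\La$ is the direct sum of its $G$-eigenlattices $\La_\psi$. This property, and the ranks of the eigenlattices, can be read off from the completion. So we may identify $\La'$ with $\La$ as a $G$-module. The isomorphism $\widehat{\Ga'}\cong\widehat\Ga$ then gives an element $u\in\prod_\psi\GL(\widehat\La_\psi)$ carrying the class of $\Ga'$ to the class of $\Ga$ in $H^2(G,\widehat\La)=H^2(G,\La)$.

This cohomology group is killed by $2$. Indeed $H^2(G,\ZZ)\cong(\ZZ/2)^3$, while for $\psi\ne1$ some element of $G$ acts as $-1$ on $\La_\psi$, and it acts trivially on cohomology. Since $\GL(n,\ZZ)\to\GL(n,\FF_2)$ is onto, there is $u_0\in\prod_\psi\GL(\La_\psi)$ congruent to $u$ modulo $2$. Then $u_0$ also carries the first class to the second.
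\end{proof}

\section{Hopf's theorem and the twisted intersection forms}

For a character $\psi$ with values in $\{\pm1\}$, we denote by $\ZZ_\psi$ and $\FF_{p,\psi}$ the corresponding local systems of rank one. We use the following form of Hopf's theorem.

\begin{lemma}\label{hopf}
Let $T$ be a compact connected manifold, and let $\pi_1(T)\to H$ be a surjection onto a virtually Abelian group, inducing an isomorphism of profinite completions. Then, for every $\psi\colon H\to\{\pm1\}$, the map $H^2(H,\ZZ_\psi)\to H^2(T,\ZZ_\psi)$ is injective and has torsion free cokernel.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of the surjection and let $p$ be a prime. A nonzero equivariant homomorphism $R\to\FF_{p,\psi}$ would give a quotient of $\pi_1(T)$ which is an extension of $H$ by $\ZZ/p$. Such a group is virtually polycyclic, hence residually finite. This is impossible, because $R$ has trivial image in every finite quotient of $\pi_1(T)$.

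The second cohomology of $\pi_1(T)$ injects into that of $T$. So, by the five term exact sequence, $H^i(H,\FF_{p,\psi})\to H^i(T,\FF_{p,\psi})$ is bijective for $i\le1$ and injective for $i=2$. In other words, the relative cohomology of the classifying map $T\to BH$ with coefficients in $\FF_{p,\psi}$ vanishes in degrees at most $2$.

The relative groups $H^i(BH,T;\ZZ_\psi)$ are finitely generated. By the Bockstein sequence, multiplication by every prime is onto for $i=2$ and injective for $i=3$. So the first group is zero and the second is torsion free, which proves the lemma.
\end{proof}

\subsection{The Albanese map of the cover}\label{setup}

From now on, $S$ is a minimal smooth projective surface with $\pi_1^{\rm alg}(S)\cong\widehat\Ga$. We fix a surjection $\pi_1(S)\to\Ga$ as in Lemma \ref{profinite}. Let $\hat S\to S$ be the corresponding \'etale $G$-cover, and let
$$a\colon\hat S\longrightarrow A:=\Alb(\hat S),\qquad Z:=a(\hat S).$$
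We have $H_1(\hat S,\ZZ)=H_1(A,\ZZ)=\La$. The group $G$ acts on $A$ by affine maps, $a$ is equivariant, and the group of lifts of $G$ to the universal cover of $A$ is $\Ga$.

Two affine actions of $\Ga$ on $\La\otimes\RR$ which extend the translation action of $\La$ are conjugate by a translation, because $H^1(G,\La\otimes\RR)=0$ (cf.\ \cite[Proposition 5.5]{BCF}). We may therefore \emph{identify $A$ with $A^0$ as a real torus with $G$-action}, and Lemma \ref{action} applies to $A$. The complex structures, and even the orientations, may differ.

The isotypical decomposition of $\La$ is a decomposition of $A$ as a product of Abelian varieties. Thus $A=E_1\times E_2\times E_3$ in cases (a) and (b), and $A=E_1\times B$, with $B$ an Abelian surface, in cases (b), (c) and (d). We write $F_i$ for the class of a fibre of the projection to $E_i$, both on $A$ and on $\hat S$.

\begin{lemma}\label{ample}\
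\begin{enumerate}
\item $H^2(A,\ZZ)$ is a primitive sublattice of the torsion free group $H^2(\hat S,\ZZ)$. A line bundle on $\hat S$ with class in $H^2(A,\QQ)$ is the pull back of a unique line bundle on $A$.
\item $Z$ is an ample divisor, and $S$ is of general type.
\item In cases (a) and (b), a line bundle on $A$ whose isomorphism class is $G$-invariant has class $\sum x_iF_i$, with all the $x_i$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Apply Lemma \ref{hopf} to $\pi_1(\hat S)\to\La$. For the second assertion, note that $a^*$ is an injective morphism of Hodge structures and an isomorphism on $\Pic^0$.

2) By 1), no nonzero holomorphic $2$-form on $A$ pulls back to zero. So $Z$ is a surface, and it is not the inverse image of a curve in a two dimensional quotient of $A$. Since $Z$ generates $A$, it has finite stabilizer. Hence $Z$ is ample and its desingularization is of general type.

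3) The three characters are distinct, so $H^2(A,\QQ)^G$ is spanned by the $F_i$. The line bundle is therefore an exterior product of line bundles on the $E_i$, each of them $G$-invariant. By Lemma \ref{action}(1), each is invariant under a translation of order two, and so has even degree.
\end{proof}

Let $\mu$ be the degree of $\hat S\to Z$, and set
$$D:=a_*[\hat S]=\mu[Z]\in H^2(A,\ZZ)^G.$$
If $E_i$ is an isotypical factor, then $D\cdot E_i$ is the degree of $\hat S\to A/E_i$. It is at least $2$, since $D$ is ample and $\hat S$ is of general type.

\subsection{The lattices}

Let $\psi$ be a character of $G$, and let $n_\psi$ be the number of indices $i$ with $\epsilon_i=\psi$. Set
$$M_\psi:=H^2(S,\ZZ_\psi)/{\rm torsion},\qquad N_\psi:=H^2(\Ga,\ZZ_\psi)/{\rm torsion}.$$
By Poincar\'e duality, $M_\psi$ is a unimodular lattice in the eigenspace $H^2(\hat S,\QQ)^\psi$. The Euler characteristic of the local system $\ZZ_\psi$ is $c_2(S)$, and its first Betti number is $2n_\psi$. Hence
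\begin{equation}\label{rank}
\rk M_\psi=\begin{cases}c_2(S)+4n_\psi-2&\text{if }\psi=1,\\ c_2(S)+4n_\psi&\text{if }\psi\ne1.\end{cases}
\end{equation}

On the other hand, $N_\psi$ is a lattice of maximal rank in $H^2(A,\QQ)^\psi$ which \emph{depends only on $\Ga$}. By Lemma \ref{hopf} it is a primitive sublattice of $M_\psi$. The intersection form of $S$ restricts to
$$Q(x,y)=\tfrac18\,D\cdot x\cdot y,\qquad x,y\in N_\psi.$$
In the same way $S^0$ gives a second \emph{integral} form on the same lattice, namely $Q^0(x,y)=\frac18\,Z^0\cdot x\cdot y$.

\begin{lemma}\label{content}
Let $P\subset N_\psi$ be a primitive sublattice with $2\rk P>\rk M_\psi$. Then the values of $Q$ on $P\times P$ have greatest common divisor $1$.
\end{lemma}

\begin{proof}
If a prime $p$ divided all the values, then $P/pP$ would be an isotropic subspace of the non degenerate space $M_\psi/pM_\psi$, of more than half its dimension.
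\end{proof}

\begin{corollary}\label{degreetwo}
Assume that $A=E_i\times B$, where $E_i$ is an isotypical factor and $B$ is the product of the other isotypical factors. If $2\dim H^2(B,\QQ)^\psi>\rk M_\psi$ for some $\psi$, then $\hat S\to B$ has degree $2$.
\end{corollary}

\begin{proof}
Let $d=D\cdot E_i\ge2$ and $P:=N_\psi\cap H^2(B,\QQ)$. On $P$ we have $Q(x,y)=\frac d8(x\cdot y)_B$, and for $S^0$ the corresponding degree is $2$. So $Q=\pm\frac d2Q^0$ on $P$. If $c\ge1$ is the greatest common divisor of the values of $Q^0$, Lemma \ref{content} gives $dc/2=1$. Hence $d=2$.
\end{proof}

\section{Birationality of the Albanese map}

In Sections 3 to 5 we assume moreover that $\chi(\sO_S)=1$. Thus
$$\chi(\sO_{\hat S})=8,\qquad K_{\hat S}^2=8K_S^2,\qquad c_2(S)=12-K_S^2.$$
We shall use the following known results.

\begin{theorem}\label{severi}
Let $T$ be a minimal surface of general type and of maximal Albanese dimension.
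\begin{enumerate}
\item {\rm(\cite{Par}, \cite{BPS}, \cite{LZ})} $K_T^2\ge4\chi(\sO_T)$, and equality implies $q(T)=2$.
\item {\rm(\cite[Theorem 1.1]{DL})} If $q(T)=3$ and the Albanese map is birational onto its image, then $K_T^2\ge6\chi(\sO_T)$. If equality holds, the image is normal, has at most rational double points, and is the canonical model of $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{CJ}]\label{cj}
Let $f\colon T\to A$ be a morphism from a smooth projective variety to an Abelian variety, generically finite onto its image. Then $f_*\omega_T\cong\bigoplus_r p_r^*\mathcal F_r\otimes\eta_r$, where $p_r\colon A\to A_r$ is a quotient with connected fibres, $\mathcal F_r$ is M-regular on $A_r$, and $\eta_r$ is a torsion line bundle.
\end{theorem}

About M-regular sheaves we need only two facts. Their direct summands are M-regular, and a nonzero M-regular sheaf has positive Euler characteristic, being continuously globally generated \cite{PaPo}.

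\begin{proposition}\label{regular}
In case (a), $a$ is birational onto $Z$ and $K_S^2\le6$.
\end{proposition}

\begin{proof}
Here $p_g(S)=q(S)=0$ and $\rk N_1=3$. Every $x\in N_1$ is the class of a line bundle on $S$. By Lemma \ref{ample}(1), the pull back of this line bundle to $\hat S$ comes from a unique, hence $G$-invariant, line bundle on $A$. By Lemma \ref{ample}(3) we can write
$$x=\sum2x_iF_i,\qquad y=\sum 2y_iF_i,\qquad [Z]=\sum2z_iF_i$$
for $x,y\in N_1$, with integers $x_i,y_i,z_i$. Therefore
\begin{equation}\label{evenform}
Q(x,y)=\mu\sum_{\{i,k,l\}=\{1,2,3\}}x_iy_kz_l .
\end{equation}

Theorem \ref{severi}(1), applied to $\hat S$, gives $K_S^2\ge5$. So $\rk M_1=10-K_S^2\le5$, and Lemma \ref{content} with $P=N_1$ yields $\mu=1$.

By (\ref{evenform}), $Q(x,x)$ is even for all $x\in N_1$. An even lattice of odd rank is not unimodular, so $N_1\ne M_1$. As $N_1$ is primitive, $\rk M_1\ge4$, that is, $K_S^2\le6$.
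\end{proof}

\begin{proposition}\label{irregular}
In cases (b)--(e), $a$ is birational onto $Z$.
\end{proposition}

\begin{proof}
The sheaf $a_*\omega_{\hat S}$ is torsion free on $Z$, so each of its nonzero summands has support $Z$. Since $Z$ has finite stabilizer, all the $p_r$ in Theorem \ref{cj} are isomorphisms, and $a_*\omega_{\hat S}$ is M-regular.

Let $\rho\colon\tilde Z\to Z$ be a $G$-equivariant resolution. The trace map gives a splitting $a_*\omega_{\hat S}=\rho_*\omega_{\tilde Z}\oplus\mathcal F$, where $\mathcal F$ has rank $\mu-1$ on $Z$. By Grauert--Riemenschneider vanishing,
$$8=\chi(\omega_{\tilde Z})+\chi(\mathcal F).$$
The first term is positive. It is divisible by $8$, because $G$ acts freely on $A$ and hence on $\tilde Z$. So $\chi(\mathcal F)\le0$, whence $\mathcal F=0$ and $\mu=1$.
\end{proof}

\begin{corollary}\label{bounds}
We have $D=[Z]$ and $48\le K_{\hat S}^2\le Z^3$. If $K_S^2=6$, then $Z$ is the canonical model of $\hat S$, and $Z^3=48$.
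\end{corollary}

\begin{proof}
By adjunction $K_{\hat S}=a^*Z-\mathfrak A$, where the non contracted part of $\mathfrak A$ is the conductor, which is effective. Since $K_{\hat S}$ is nef, $\mathfrak A$ is effective by the negativity lemma. Both $K_{\hat S}$ and $a^*Z$ are nef, so
$$K_{\hat S}^2\le K_{\hat S}\cdot a^*Z\le Z^3.$$
The rest is Theorem \ref{severi}(2).
\end{proof}

\begin{remark}\label{burniat}
For primary Burniat surfaces one can do without Theorem \ref{severi}(2). Here $\epsilon_1,\epsilon_2,\epsilon_3$ are independent, so for $\psi=\epsilon_k\epsilon_l$, $k\neq l$, we have $\rk M_\psi=c_2(S)\le7$. By Corollary \ref{degreetwo}, $Z$ has multidegree $(2,2,2)$. Then $\omega_Z$ is globally generated and $h^0(\omega_Z)=10=p_g(\hat S)$. So the inclusion $a_*\omega_{\hat S}\subset\omega_Z$ is an equality, which means that $Z$ is normal with at most rational double points.
\end{remark}

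\section{Double covers of Abelian surfaces}

\subsection{The canonical resolution}\label{canres}

Let $T$ be a minimal surface of general type with a morphism of degree two onto an Abelian surface $B$, and let $\sigma$ be the covering involution. Let $T^*\to T$ be the blow up of the $t$ isolated fixed points of $\sigma$. Then $Y:=T^*/\sigma$ is smooth, and $T^*\to Y$ is a double cover branched on a smooth curve $R\equiv2\Delta$.

The birational morphism $Y\to B$ is Horikawa's canonical resolution \cite{Hor}, obtained by blowing up singular points of the branch curve until it becomes smooth. Indeed, $Y$ dominates the canonical resolution because $R$ is smooth. Conversely, the double cover of the canonical resolution has no isolated fixed points, so its morphism to $T$ factors through $T^*$.

Let $e_p$ be the total exceptional classes of $Y\to B$. They are indexed by the possibly infinitely near points $p$ which are blown up. We have
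$$K_Y=\sum_pe_p,\qquad \Delta=\delta-\sum_pk_pe_p,\qquad \delta\in\NS(B),\quad k_p\ge1.$$
The canonical class of $T^*$ is the pull back of $K_Y+\Delta$, and $\chi(\sO_T)=\frac12\Delta\cdot(\Delta+K_Y)$. Therefore
\begin{align}
\delta^2&=2\chi(\sO_T)+\sum_pk_p(k_p-1),\label{chi}\\
K_T^2&=4\chi(\sO_T)+2\sum_p(k_p-1)+t.\label{ksq}
\end{align}

\subsection{The associated pencil}\label{pencil}

Assume now that we are in case (b), and that $Z\cdot E_i=2$ for some $i$. We apply the above to $T=\hat S$ and $B=E_k\times E_l$, where $\{i,k,l\}=\{1,2,3\}$.

The involution $\sigma$ commutes with $G$. So $G$ acts on $Y$ and permutes the $e_p$, and $\delta$ is $G$-invariant. In particular
\begin{equation}\label{deltasq}
\delta^2=2(\delta\cdot E_k)(\delta\cdot E_l).
\end{equation}
The linear part of $\sigma$ preserves the isotypical factors of $A$, and $q(Y)=2$. Hence $\sigma$ acts on $E_i$ by $z\mapsto c-z$ for some $c$. We get a morphism $Y\to E_i/\sigma=\PP^1$, and $\hat S$ is birational to $Y\times_{\PP^1}E_i$. The class of a fibre is
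$$\Phi=L-\sum_pm_pe_p,\qquad L:=[Z]|_B,\quad m_p\ge0.$$
Its pull back to $T^*$ is $2F_i$. By Lemma \ref{ample}(3), $L$ is divisible by $2$.

Write the fibres over the four branch points of $E_i\to\PP^1$ as $2H_s+R_s$, $s=1,\dots,4$, with $H_s\ge0$ and $R_s$ reduced. Then $R=\sum R_s$, so that
\begin{equation}\label{Delta}
\Delta=2\Phi-\sum_{s=1}^4H_s\quad\text{in }\NS(Y),\qquad \Phi^2=\Phi\cdot\Delta=0.
\end{equation}
The projection formula gives
\begin{equation}\label{genera}
K_{\hat S}\cdot F_i=\sum_pm_p,\qquad K_{\hat S}\cdot F_k=2\,\delta\cdot E_l,\qquad K_{\hat S}\cdot F_l=2\,\delta\cdot E_k .
\end{equation}

The next lemma is an instance of the classical relation between even parts of the branch curve and $2$-torsion on a double cover (cf.\ \cite{Bea}).

\begin{lemma}\label{torsion}
If all four curves $R_s$ are nonzero, then $\Phi$ is not divisible by $2$ in $\NS(Y)$.
\end{lemma}

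\begin{proof}
Assume the contrary. Then each $R_s$ is divisible by $2$ in $\NS(Y)$, hence in $\Pic(Y)$. Consider the classes in $\CC(Y)^*/\CC(Y)^{*2}$ whose divisor is congruent modulo $2$ to a sum of some of the $R_s$. They form a group of order $2^4\cdot|\Pic(Y)[2]|=2^8$.

Its image in $\CC(\hat S)^*/\CC(\hat S)^{*2}$ has order $2^7$, and consists of functions having even divisor on $T^*$. So $T^*$ has a connected \'etale $(\ZZ/2)^7$-cover. This contradicts $H_1(\hat S,\ZZ)\cong\ZZ^6$.
\end{proof}

\section{The irregular surfaces with $K^2\ge7$}

The aim of this section is to prove the following.

\begin{theorem}\label{six}
In cases (b)--(e) we have $K_S^2\le6$.
\end{theorem}

Assume on the contrary that $K_S^2\ge7$. By Corollary \ref{bounds},
\begin{equation}\label{contra}
c_2(S)\le5,\qquad Z^3\ge56.
\end{equation}
In cases (b), (c) and (d), the character of $E_1$ does not occur in $B$. So the invariant class $[Z]$ has the form
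$$[Z]=dF_1+L,\qquad d\ge2,\quad L\in\NS(B),\qquad Z^3=3dL^2.$$
For $S^0$ the corresponding values are $d=2$ and $L^2=8$.

\subsection{The group $\Ga_{16}$, i.e., $p_g=q=3$}

Here $\Ga\cong\ZZ^6$, so $N_1$ is the second cohomology of a torus. It has rank $15$, and $Q$ is even on it. By (\ref{rank}), $\rk M_1=c_2(S)+10\le15$. Thus $N_1=M_1$ is even, unimodular and of odd rank, which is absurd.

\subsection{The groups $\Ga_j$ with $j=11,12$, i.e., the Sicilian case}

The space $N_1\otimes\QQ=\QQ F_1\oplus H^2(B,\QQ)$ has dimension $7$, while $\rk M_1=c_2(S)+2\le7$. So $N_1=M_1$ is unimodular. For $x,y\in H^2(B,\QQ)$ we have
$$8Q(F_1,F_1)=0,\qquad 8Q(F_1,x)=L\cdot x,\qquad 8Q(x,y)=d\,(x\cdot y).$$
Hence the discriminant of $Q$ on $N_1$ has absolute value $c\,d^5L^2$, where the constant $c>0$ depends only on $\Ga$. The same formula applies to the integral form $Q^0$, so
$$c\,d^5L^2=1\le c\cdot2^5\cdot8 .$$
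As $d\ge2$, it follows that $dL^2\le16$. Then $Z^3\le48$, against (\ref{contra}).

\subsection{The groups $\Ga_j$ with $j=13,14,15$, i.e., $p_g=q=2$}

Here $\rk M_1=c_2(S)+6\le11$ and $\dim H^2(B,\QQ)^G=6$. So $d=2$ by Corollary \ref{degreetwo}.

Let $\epsilon$ be the character of $E_1$. The space $N_\epsilon\otimes\QQ=H^1(E_1,\QQ)\otimes H^1(B,\QQ)$ has dimension $8$, and $\rk M_\epsilon=c_2(S)+4$.

\medskip\noindent
{\bf Claim:} $Q$ is unimodular on $N_\epsilon$.

\noindent
{\it Proof of the claim.} We have $c_2(S)\in\{4,5\}$, and if $c_2(S)=4$ then $N_\epsilon=M_\epsilon$. So assume that $K_S^2=7$.

The group $G$ acts faithfully on $B$, by translations. Hence $\alpha\colon S\to B/G$ is a morphism of degree two onto an Abelian surface, and we apply Section \ref{canres} to it. By (\ref{ksq}) we have $\sum(k_p-1)\le1$, so $\delta^2\le4$ by (\ref{chi}). The class $\alpha^*\delta-K_S$ is represented by a divisor $C$ supported on curves contracted by $\alpha$. Thus $7-2\delta^2=C^2\le0$. It follows that $\delta^2=4$ and $C^2=-1$.

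The local system $\ZZ_\epsilon$ is pulled back from $B/G$, so it is trivial near the support of $C$. A trivialization turns $C$ into a class $\gamma\in M_\epsilon$ with $\gamma^2=-1$. On $\hat S$ this class is a combination of curves contracted by $\hat S\to B$, so it is orthogonal to $H^1(E_1)\otimes H^1(B)$. The lattice $\gamma^\perp$ is unimodular of rank $8$ and contains the primitive sublattice $N_\epsilon$. Hence the two coincide, and the claim is proven.

\medskip
Up to a constant factor, $Q$ is the tensor product of the intersection form on $H^1(E_1)$ with the form $(x,y)\mapsto L\cdot x\cdot y$ on $H^1(B)$. The latter has determinant $(L^2/2)^2$. So the discriminant of $Q$ on $N_\epsilon$ has absolute value $c\,(L^2)^4$, with $c$ depending only on $\Ga$. Comparing with $Q^0$ as before, we get $L^2\le8$. Again $Z^3\le48$, against (\ref{contra}).

\subsection{The groups $\Ga_j$ with $5\le j\le10$, having $p_g=q=1$}

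Let $\psi:=\epsilon_2\epsilon_3$. Then $\rk M_\psi=c_2(S)$ and $\dim H^2(B,\QQ)^\psi=4$. Hence $K_S^2\in\{7,8\}$, and $d=2$ by Corollary \ref{degreetwo}. We use the notation of Section \ref{pencil}, with $i=1$. Formulae (\ref{chi}) and (\ref{ksq}) become
\begin{equation}\label{numerics}
\delta^2=16+\sum_pk_p(k_p-1),\qquad t+2\sum_p(k_p-1)=8K_S^2-32 .
\end{equation}
By Lemma \ref{action}(4), $G$ permutes the four special fibres transitively. In particular all the $R_s$ are nonzero, so Lemma \ref{torsion} applies.

Let $f$ be the number of free $G$-orbits in the set of the points $p$.

\begin{lemma}\label{constraints}\
\begin{enumerate}
\item $\delta\cdot E_2$ and $\delta\cdot E_3$ are divisible by $4$. Hence $\delta^2$ is divisible by $32$.
\item No $p$ is fixed by the whole group $G$. If $p$ has non trivial stabilizer, then $k_p$ is even.
\item The isolated fixed points of $\sigma$ give $t$ disjoint pairs $(p,p')$, permuted freely by $G$, with $k_{p'}=k_p+1$ and $m_{p'}=m_p$.
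\item $t$ is divisible by $8$, and $\ t/4\le f\le 8-K_S^2+t/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Intersect (\ref{Delta}) with the pull back of $E_k$, $k=2,3$. The four numbers $H_s\cdot E_k$ are equal, and $L\cdot E_k$ is even. Then use (\ref{deltasq}).

2) The first assertion follows from Lemma \ref{action}(1). If $g\ne1$ fixes $p$, then it has a fixed point on $B$. Since $g$ acts freely on $A$, it is a non trivial translation on $E_1$. So it exchanges the $H_s$ in pairs, and $k_p=\Delta\cdot e_p$ is even by (\ref{Delta}).

3) The isolated fixed points give $t$ disjoint smooth rational $(-2)$-curves $C\subset R$. They are permuted freely, because $G$ acts freely on $\hat S$. Each $C$ is contracted in $B$, so its class has the form $e_p-e_{p'}$. Distinct curves are orthogonal, so they give disjoint pairs. Finally $\Delta\cdot C=-1$ and $\Phi\cdot C=0$.

4) By 3), $t$ is divisible by $8$, and there are at least $2t$ points with trivial stabilizer. For the upper bound, observe that each free orbit spans a copy of the regular representation of $G$. Hence
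$$4+f\le\dim H^2(Y,\QQ)^\psi\le\dim H^2(T^*,\QQ)^\psi=c_2(S)+t/8.\qedhere$$
\end{proof}

By part 4), either $t=0$, or $t=8$ and $K_S^2=7$.

\medskip\noindent
\underline{1) $t=0$.} We have $f\le8-K_S^2$. If there is a free orbit, then $K_S^2=7$ and $\sum(k_p-1)=12$, so $k_p\le2$ on that orbit. Therefore all the $k_p$ different from $1$ are even. Each value occurs an even number of times, as all orbits have even length.

Grouping the points with $k_p\ne1$ into pairs with equal $k_p$, we obtain from (\ref{numerics}) a partition of $2K_S^2-8\in\{6,8\}$ into odd parts $k_p-1$. The ten possible partitions, and the resulting values of $\delta^2$, are listed in Table \ref{partitions}. Only one value is divisible by $32$. So $K_S^2=7$ and $\delta^2=64$, there are four points $p_1,\dots,p_4$ with $k_p=4$, and all other points have $k_p=1$.

Let $p$ be a point with $k_p=1$. By Lemma \ref{constraints}(2) its orbit is free. A point infinitely near to $p$ would give a second free orbit, so $e_p$ is the class of a $(-1)$-curve. Since $R\cdot e_p=2$, the inverse image of this curve has rational components. These do not dominate $E_1$, whence $m_p=0$.

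It follows that $\Delta':=\delta-4\sum_{r=1}^4e_{p_r}$ satisfies $\Delta'\cdot\Phi=0$ and $\Delta'^2=0$. By the index theorem, $\Phi$ is proportional to $\Delta'$:
$$\Phi=m\Big(\frac\delta4-\sum_{r=1}^4e_{p_r}\Big),\qquad m:=m_{p_1}.$$
By Lemma \ref{constraints}(1), $\delta/4$ is an integral class, with degrees $1$ and $2$ on the two factors. As $L=m\delta/4$ is divisible by $2$, $m$ is even. This contradicts Lemma \ref{torsion}.

\medskip\noindent
\underline{2) $t=8$ and $K_S^2=7$.} Now $f=2$ and $\sum(k_p-1)=8$. Each of the eight pairs $(p,p')$ contributes $2k_p-1\ge1$ to this sum. So $(k_p,k_{p'})=(1,2)$ for all of them. Any further point would have $k_p=1$ and would give a third free orbit, so there is none. By (\ref{numerics}) we have $\delta^2=32$, and therefore $\delta\cdot E_2=\delta\cdot E_3=4$.

All sixteen multiplicities $m_p$ have the same value $m$, by Lemma \ref{constraints}(3). Set $l_k:=L\cdot E_k>0$. The relations $\Phi^2=\Phi\cdot\Delta=0$ read
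$$2l_2l_3=16m^2,\qquad 4(l_2+l_3)=24m .$$
Exchanging $E_2$ and $E_3$ if necessary, we get $(l_2,l_3)=(2m,4m)$. So $\Phi$ is divisible by $m$. Its pull back is $2F_1$, and $F_1$ is primitive by Lemma \ref{ample}(1), hence $m\le2$. Lemma \ref{torsion} excludes $m=2$. Thus $m=1$, and using (\ref{genera}) we find
$$(Z\cdot E_1,\ Z\cdot E_2,\ Z\cdot E_3)=(2,2,4),$$
$$(K_{\hat S}\cdot F_1,\ K_{\hat S}\cdot F_2,\ K_{\hat S}\cdot F_3)=(16,8,8).$$

In particular $\hat S$ is also a double cover of $E_1\times E_3$. We apply Section \ref{pencil} a second time, with $i=2$, and mark the new data with a tilde. The class $\tilde L$ has degrees $(2,4)$ on $(E_1,E_3)$. By (\ref{genera}), $\tilde\delta$ has degrees $(4,8)$, so $\tilde\delta=2\tilde L$. By (\ref{Delta}), the divisors $\tilde H_s$ are then contracted in $E_1\times E_3$. Hence all four curves $\tilde R_s$ are nonzero. Moreover
$$\sum_p\tilde m_p=K_{\hat S}\cdot F_2=8,\qquad\sum_p\tilde m_p^2=\tilde L^2=16 .$$

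Every $G$-orbit in $E_1$ has four elements, so each value of $\tilde m_p$ occurs a number of times divisible by $4$. The nonzero values are therefore $2,2,2,2$. Thus $\tilde\Phi$ is divisible by $2$, which contradicts Lemma \ref{torsion}.

\medskip
This ends the proof of Theorem \ref{six}. \qed

\section{Proof of the main theorems}

\begin{proof}[Proof of Main Theorem 1]
1) By Lemma \ref{ample}, $S$ is of general type. By Proposition \ref{regular} and Theorem \ref{six}, $K_S^2\le6$. By Corollary \ref{bounds}, $K_S^2=6$, $Z^3=48$, and $Z/G$ is the canonical model of $S$. The Lefschetz theorem gives $\pi_1(\hat S)=\pi_1(Z)=\La$, so $\pi_1(S)\cong\Ga_j$.

\smallskip\noindent
2) Let $j\le10$. The three degrees of $Z$ are even and have product $8$, so $Z$ has multidegree $(2,2,2)$. By \cite[Theorem 4.5 and Remark 4.6]{BCF}, a surface with fundamental group $\Ga_j$, for which the Albanese image of $\hat S$ has this class, belongs to $\sS_j$.

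Let $j=11,12$. The kernel $G'$ of the character $\epsilon$ has order $4$ and acts on $A$ by translations. So $\hat S/G'$ is an \'etale double cover of $S$ with irregularity $3$. Its Albanese map is birational onto $Z/G'\subset A/G'$, and $(Z/G')^3=12$. Hence $S$ is a Sicilian surface.

Let $j=13,14,15$. Then $dL^2=16$, and $\sO_A(Z)$ is the exterior product of $G$-invariant line bundles on $E_1$ and on $B$. The second one is invariant under $8$ translations, so $(L^2/2)^2\ge8$. Therefore $d=2$, and the Albanese map $S\to B/G$ has degree two. By \cite[Theorem 31]{PePo}, $S$ lies in one of three connected components $\mathcal M_{Ia}$, $\mathcal M_{Ib}$, $\mathcal M_{II}$, of respective dimensions $4,4,3$.

Now let $E_1$ and the polarized surface $(B,L)$ vary, with $1+3$ moduli. The smooth threefold $A/G$ deforms with them, and so does the line bundle $\sO(Z/G)$, because its class remains of type $(1,1)$. This bundle has no higher cohomology, so the divisor $Z/G$ deforms too. Hence the component of $S$ has dimension at least $4$, and it is $\mathfrak N_{13}$ or $\mathfrak N_{14}$. Since $\Ga_{13}\not\cong\Ga_{14}$, it is $\mathfrak N_j$.

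Finally, for $j=16$ we have $p_g=q=3$ and $K_S^2=6$, so $S$ belongs to $\mathfrak N_{16}$.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
1) Assume that $c_2(S)\le6$, and let $S'$ be a minimal model of $S$. Lemma \ref{ample} does not use the value of $\chi$, so $S'$ is of general type. By the Bogomolov--Miyaoka--Yau inequality,
$$3\le3\chi(\sO_{S'})\le c_2(S')\le c_2(S)\le6 .$$
If $\chi(\sO_{S'})=2$, then $S'$ is a quotient of the ball \cite{Yau}. Its fundamental group is then residually finite and not virtually Abelian, so its completion is not $\widehat\Ga_j$. Hence $\chi(\sO_{S'})=1$. By Main Theorem 1, $S'$ belongs to $\mathfrak N_j$ and $c_2(S')=6$, so $S=S'$. Conversely, all minimal surfaces in $\mathfrak N_j$ have $c_2=6$.

\smallskip\noindent
2) Conjugation by an automorphism of $\CC$ preserves minimality, $\chi$ and the algebraic fundamental group. So the assertion follows from Main Theorem 1.
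\end{proof}

\begin{thebibliography}{CCML98}

\bibitem[BPS16]{BPS} M.~A.~Barja, R.~Pardini, L.~Stoppino, \emph{Surfaces on the Severi line}, J. Math. Pures Appl. 105 (2016).

\bibitem[BC11]{BC11} I.~Bauer, F.~Catanese, \emph{Burniat surfaces I: fundamental groups and moduli of primary Burniat surfaces}, in: Classification of algebraic varieties, EMS (2011); arXiv:0909.3699.

\bibitem[BC12]{BC12} I.~Bauer, F.~Catanese, \emph{Inoue type manifolds and Inoue surfaces: a connected component of the moduli space of surfaces with $K^2=7$, $p_g=0$}, in: Geometry and arithmetic, EMS (2012).

\bibitem[BCF15]{BCF} I.~Bauer, F.~Catanese, D.~Frapporti, \emph{Generalized Burniat type surfaces and Bagnera-de Franchis varieties}, J. Math. Sci. Univ. Tokyo 22 (2015); numbering as in arXiv:1409.1285.

\bibitem[BCP11]{BCP} I.~Bauer, F.~Catanese, R.~Pignatelli, \emph{Surfaces of general type with geometric genus zero: a survey}, in: Complex and differential geometry, Springer (2011); arXiv:1004.2583.

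\bibitem[Bea80]{Bea} A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers, Sijthoff \& Noordhoff (1980).

\bibitem[Cat00]{Cat00} F.~Catanese, \emph{Fibred surfaces, varieties isogenous to a product and related moduli spaces}, Amer. J. Math. 122 (2000), 1--44.

\bibitem[CCML98]{CCML} F.~Catanese, C.~Ciliberto, M.~Mendes Lopes, \emph{On the classification of irregular surfaces of general type with nonbirational bicanonical map}, Trans. Amer. Math. Soc. 350 (1998), 275--308.

\bibitem[CJ18]{CJ} J.~A.~Chen, Z.~Jiang, \emph{Positivity in varieties of maximal Albanese dimension}, J. Reine Angew. Math. 736 (2018).

\bibitem[DJZ23]{DJZ} J.~Du, Z.~Jiang, G.~Zhang, \emph{Cohomological rank functions and surfaces of general type with $p_g=q=2$}, arXiv:2309.05097.

\bibitem[DL26]{DL} J.~Du, S.~Ling, \emph{A Severi type inequality for surfaces with birational Albanese morphism}, preprint, arXiv:2612.21410.

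\bibitem[HP02]{HP} C.~D.~Hacon, R.~Pardini, \emph{Surfaces with $p_g=q=3$}, Trans. Amer. Math. Soc. 354 (2002), 2631--2638.

\bibitem[HW85]{HW} J.-C.~Hausmann, S.~Weinberger, \emph{Caract\'eristiques d'Euler et groupes fondamentaux des vari\'et\'es de dimension 4}, Comment. Math. Helv. 60 (1985).

\bibitem[Hor75]{Hor} E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. 31 (1975).

\bibitem[KL05]{KL} P.~Kirk, C.~Livingston, \emph{The Hausmann--Weinberger 4-manifold invariant of abelian groups}, Proc. Amer. Math. Soc. 133 (2005); arXiv:math/0307101.

\bibitem[LZ19]{LZ} X.~Lu, K.~Zuo, \emph{On Severi type inequalities for irregular surfaces}, Int. Math. Res. Not. (2019).

\bibitem[Par05]{Par} R.~Pardini, \emph{The Severi inequality $K^2\ge4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. 159 (2005).

\bibitem[PP03]{PaPo} G.~Pareschi, M.~Popa, \emph{Regularity on abelian varieties I}, J. Amer. Math. Soc. 16 (2003).

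\bibitem[PP13]{PePo} M.~Penegini, F.~Polizzi, \emph{Surfaces with $p_g=q=2$, $K^2=6$, and Albanese map of degree 2}, Canad. J. Math. 65 (2013).

\bibitem[Pir02]{Pir} G.~P.~Pirola, \emph{Surfaces with $p_g=q=3$}, Manuscripta Math. 108 (2002), 163--170.

\bibitem[Yau77]{Yau} S.-T.~Yau, \emph{Calabi's conjecture and some new results in algebraic geometry}, Proc. Nat. Acad. Sci. USA 74 (1977), 1798--1799.

\end{thebibliography}

\appendix
\section{Tables}

\begin{table}[!h]
\begin{tabular}{c|c|c|c}
case & $j$ & $p_g=q$ & $(\epsilon_1,\epsilon_2,\epsilon_3)$\\
\hline
(a) & $1,\dots,4$ & $0$ & $(\epsilon,\epsilon',\epsilon'')$\\
(b) & $5,\dots,10$ & $1$ & $(1,\epsilon,\epsilon')$\\
(c) & $11,12$ & $1$ & $(1,\epsilon,\epsilon)$\\
(d) & $13,14,15$ & $2$ & $(\epsilon,1,1)$\\
(e) & $16$ & $3$ & $(1,1,1)$
\end{tabular}
\vspace{.2cm}
\caption{The characters of $G$. Here $\epsilon,\epsilon',\epsilon''$ are distinct and non trivial.}
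\label{cases}
\end{table}

\begin{table}[!h]
\begin{tabular}{c|c|c}
$K_S^2$ & parts $k_p-1$ (one for each pair of points) & $\delta^2$\\
\hline
$7$ & $1,1,1,1,1,1$ & $40$\\
$7$ & $3,1,1,1$ & $52$\\
$7$ & $3,3$ & $64$\\
$7$ & $5,1$ & $80$\\
\hline
$8$ & $1,1,1,1,1,1,1,1$ & $48$\\
$8$ & $3,1,1,1,1,1$ & $60$\\
$8$ & $3,3,1,1$ & $72$\\
$8$ & $5,1,1,1$ & $88$\\
$8$ & $5,3$ & $100$\\
$8$ & $7,1$ & $132$
\end{tabular}
\vspace{.2cm}
\caption{The numerical possibilities in case (b), for $t=0$.}
\label{partitions}
\end{table}

\end{document}
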